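\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Phase diagram of the Ising model with weakly coupled layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Z^d\times\Z^s$ be viewed as a stack of $d$-dimensional layers, with
$d\geq2$ and $s\geq1$. We consider the Ising model with coupling $\beta$ inside
the layers and coupling $J$ between them. Let $\beta_c$ and $\chi(\beta)$ be the
critical point and the susceptibility of one layer, and let $J_c(\beta)$ be the
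coupling at which the stack orders. We prove that
$J_c(\beta)=\chi(\beta)^{-1+o(1)}$ as $\beta\uparrow\beta_c$, in every
dimension. This establishes the prediction of Abe and Suzuki that the crossover
exponent equals the susceptibility exponent of a layer. For planar layers our
bounds are sharp up to constant factors. In particular, a weak coupling $J$
between the planes of the cubic lattice shifts the critical temperature by an
amount of order $J^{4/7}$, and at the planar critical temperature it produces a
spontaneous magnetisation of order $J^{1/14}$.
\end{abstract}

\section{Introduction}

Many magnetic materials consist of planes which interact only weakly with one
another. Such a material looks two-dimensional until it is very close to its
transition, and it orders slightly above the critical temperature of an isolated
plane. The change from one dimension to another is called \emph{dimensional
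crossover}, and the shift of the critical temperature is described by a
\emph{crossover exponent} $\phi$.

For the Ising model, Abe \cite{Abe} and Suzuki \cite{Suz} predicted that $\phi$
equals the susceptibility exponent $\gamma$ of one layer. Liu and Stanley
\cite{LS} estimated the first few derivatives of the susceptibility with respect
to the interlayer coupling, at zero coupling. Their estimates identify $\phi$ if
a scaling form is assumed, but do not locate the transition. Borel, Procacci,
Sanchis and Silva \cite{BPSS} proved one half of the prediction: the stack is
disordered if the interlayer coupling is less than $1/(2s)$ times the inverse
susceptibility of a layer. We know of no earlier proof of the other half, even
for planar layers. Related work concerns layers with a Kac interaction
\cite{FMMPV} and anisotropic Bernoulli percolation \cite{SS}.

Our aim is to prove the other half. The view that a subcritical layer acts
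through its susceptibility is suggested by the work of
Iliev, Janse van Rensburg and Madras \cite{IJM} on percolation with a defect
plane. There a path is cut where it meets the plane, and its passage through the
subcritical bulk is paid for by one factor of the bulk susceptibility. Passages
through the bulk are also used constructively, as \emph{bridges} which stand in
for missing edges. Our construction has a loose resemblance to this: we select a
sparse random family of layers, and join them by bridges through the remaining layers. Each
passage through a layer is normalised by a truncated susceptibility.

\subsection{The Ising model in one layer}
\label{sec-layer}

In this section we fix notation and state the known results that we use.

Consider the nearest-neighbour Ising model on $\Z^d$, $d\geq2$, with coupling
$\beta$ and critical point $\beta_c$. Its magnetisation in a field $h>0$ is
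$m_0(h)$. For $\beta<\beta_c$ and zero field, put
\[
\tau(x)=\langle\sigma_0\sigma_x\rangle,\qquad
\chi_n=\sum_{|x|\leq n}\tau(x),\qquad
\chi=\chi(\beta)=\sum_x\tau(x),
\]
where $|x|$ is the supremum norm. The susceptibility $\chi$ is finite \cite{ABF}
and diverges as $\beta\uparrow\beta_c$ \cite{Sim}. We write
$\Delta=\beta_c-\beta$. The letters $c$ and $C$ denote positive constants which
may change from line to line, and $\asymp$ denotes bounds in both directions up
to such constants.

Besides the Griffiths inequalities and the GHS inequality \cite{GHS}, we need the
Lebowitz inequality \cite{Leb},
\begin{equation}
\langle\sigma_0\sigma_x\sigma_y\sigma_z\rangle\leq
\tau(x)\tau(y-z)+\tau(y)\tau(x-z)+\tau(z)\tau(x-y),
\label{eq-leb}
\end{equation}
and Simon's inequality \cite{Sim},
\begin{equation}
\tau(x)\leq\sum_{|y|=k}\tau(y)\,\tau(x-y)\qquad\text{if }|x|>k\geq1.
\label{eq-simon}
\end{equation}
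The inequalities of Messager and Miracle-Sol\'e \cite{MM} give
$\tau(x)\leq\tau(y)$ whenever $|x|\geq d|y|$. Averaging over $|y|\leq n/d$ shows
that
\begin{equation}
\tau(x)\leq C\chi_n\,n^{-d}\quad\text{if }|x|\geq n\geq1,
\qquad\text{and hence}\qquad \chi_{2n}\leq C\chi_n .
\label{eq-mms}
\end{equation}
If $d\geq3$, then the sliding-scale infrared bound of Aizenman and Duminil-Copin
\cite{ADC} gives
\begin{equation}
\chi_n\leq C\,(n/k)^2\chi_k\qquad
\text{for }1\leq k\leq n\text{ and }\beta_c/2\leq\beta<\beta_c .
\label{eq-slide}
\end{equation}
If $d=2$, then
\begin{equation}
\chi_n\asymp\min\{n,1/\Delta\}^{7/4}\qquad
\text{for }1\leq n\leq\infty\text{ and }\beta_c/2\leq\beta<\beta_c .
\label{eq-planar}
\end{equation}
This follows from the near-critical estimates $\tau(x)\asymp\pi(|x|)^2$ for
$1\leq|x|\leq\xi$ and $\chi\asymp\xi^2\pi(\xi)^2$ \cite{DM}. Here
$\pi(n)\asymp n^{-1/8}$ is the critical one-arm probability of the random-cluster
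model \cite{DHN}, and $\xi\asymp1/\Delta$ is the correlation length \cite{MW}.
Also for $d=2$, Camia, Garban and Newman \cite{CGN} proved that
\begin{equation}
m_0(h)\leq Ch^{1/15}
\label{eq-cgn}
\end{equation}
at $\beta_c$. By monotonicity this holds for all $\beta\leq\beta_c$.

Finally, let $P$ be the random-cluster measure on $\Z^d$ with cluster weight $2$,
edge parameter $1-e^{-2\beta}$ and free boundary conditions, and let $\cC$ be the
cluster of the origin. We use the following standard facts \cite{Gri}. The
measure $P$ satisfies the FKG inequality. The expectation of a product of spins
is the probability that every cluster contains an even number of them, so that
$P(x\lra y)=\tau(x-y)$. For $\beta<\beta_c$ the cluster $\cC$ is finite, and
given $\cC$ the configuration off $\cC$ is stochastically dominated by $P$.

\subsection{The layered model}

An edge of $\Z^d\times\Z^s$ is \emph{horizontal} if it lies in a layer
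$\Z^d\times\{t\}$, and \emph{vertical} otherwise. We give horizontal edges the
coupling $\beta$ and vertical edges the coupling $J\geq0$. Let $m^*(\beta,J)$ be
the spontaneous magnetisation. It is non-decreasing in $\beta$, $J$ and $s$. The
critical curve is
\[
J_c(\beta)=\inf\{J\geq0: m^*(\beta,J)>0\}.
\]
The exponents $\gamma$ and $\phi$, when they exist, are defined by
$\chi=\Delta^{-\gamma+o(1)}$ and $J_c=\Delta^{\phi+o(1)}$ as $\Delta\downarrow0$.

\begin{theorem}
\label{thm-all}
Let $d\geq2$, $s\geq1$ and $\eps>0$. There is a constant $C$ such that
\[
\frac{1}{2s\,\chi(\beta)}\;\leq\;J_c(\beta)\;\leq\;\frac{C}{\chi(\beta)^{1-\eps}}
\]
for all $\beta<\beta_c$ sufficiently close to $\beta_c$. In particular, $\phi$
exists if and only if $\gamma$ exists, and then $\phi=\gamma$.
\end{theorem}

The lower bound is that of reference \cite{BPSS}, and the upper bound is new. No
hypothesis is made about the critical behaviour of a layer. For planar layers we
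remove the $\eps$ and also determine the size of the order parameter.

\begin{theorem}
\label{thm-planar}
Let $d=2$ and $s\geq1$. There are constants $c,C>0$ such that for
$\beta_c/2\leq\beta\leq\beta_c$ and $J>0$,
\begin{itemize}
\item[(a)] $m^*(\beta,J)=0$ if $J<c\,\Delta^{7/4}$, and
\item[(b)] $c\,J^{1/14}\leq m^*(\beta,J)\leq C\,J^{1/14}$ if
$C\Delta^{7/4}\leq J\leq c$.
\end{itemize}
In particular, the critical point
$\beta_c(J)=\inf\{\beta:m^*(\beta,J)>0\}$ satisfies
$\beta_c-\beta_c(J)\asymp J^{4/7}$ as $J\downarrow0$.
\end{theorem}

The essential case is the physical one, $s=1$. For comparison, the infrared bound
\cite{FSS} can be tested against the magnetisation of a box in one layer. That
calculation gives the right exponent if $s\geq2$, but for $d=2$ and $s=1$ it gives
only $J_c\leq C\Delta^{3/2}$. We do not use it.

In section \ref{sec-dis} we bound $m^*$ from above by a differential inequality.
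In section \ref{sec-crit} we state a criterion for order in terms of two length
scales $a\ll b$, and deduce both theorems from it.

The criterion is proved in sections \ref{sec-cov} and \ref{sec-paths} by a second
moment estimate for upward paths in the random-cluster model. The difficulty is
that two paths which make steps of the same length in the same layer have a
correlation of order one, however large $J\chi$ may be. We therefore let a path
make a step of length $b$ in only one randomly chosen layer out of $R$. It
crosses the other layers by bridges made of steps of length $a$. Two paths then
rarely make long steps in the same layer, and the long steps keep their bridges
apart.

The second moment method for oriented paths goes back to Kesten (see \cite{CD}).
To cover $d=2$ we steer the paths by an unpredictable drift. This device is due
to Benjamini, Pemantle and Peres \cite{BPP}, and we use a version of the
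construction of H\"aggstr\"om and Mossel \cite{HM}; the estimate is in appendix
\ref{app}. The idea of selecting scales on which $\tau$ is regular comes from
\cite{ADC}. Section \ref{sec-conc} contains some final remarks.

\section{Upper bounds on the magnetisation}
\label{sec-dis}

This section uses a standard consequence of the GHS inequality (compare
\cite{ABF}). It is the Ising counterpart of the first differential inequality of
reference \cite{IJM}.

\begin{proposition}
\label{prop-mf}
Let $J,M>0$. If $m_0(2sJM)<M$, then $m^*(\beta,J)\leq M$.
\end{proposition}

\begin{proof}
By continuity there is an $h>0$ with $m_0(h+2sJM)<M$. Let $m(J,h)$ be the
magnetisation of the layered model on a large torus. Summing over vertical edges
and using the GHS inequality,
\[
\frac{\partial m}{\partial J}
=\sum_{x\sim y}\langle\sigma_0;\sigma_x\sigma_y\rangle
\leq m\sum_{x\sim y}\bigl(\langle\sigma_0;\sigma_x\rangle
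+\langle\sigma_0;\sigma_y\rangle\bigr)
=2s\,m\,\frac{\partial m}{\partial h}.
\]
Put $F(u)=m(u,h+2s(J-u)M)$ for $0\leq u\leq J$. If the torus is large then
$F(0)<M$. Moreover $F'\leq2s(F-M)\,\partial m/\partial h$, so $F$ cannot increase
while it is below $M$. Hence $m(J,h)=F(J)<M$. The infinite-volume limit of
$m(J,h)$ is at least $m^*(\beta,J)$.
\end{proof}

\begin{corollary}
\label{cor-mf}
If $2sJ\chi<1$, then $m^*(\beta,J)=0$. If $d=2$ and $\beta\leq\beta_c$, then
$m^*(\beta,J)\leq CJ^{1/14}$.
\end{corollary}

\begin{proof}
By the GHS inequality $m_0(h)\leq\chi h$, so in the first case proposition
\ref{prop-mf} applies for every $M>0$. In the second case equation
\eqref{eq-cgn} shows that it applies when $M$ is a large multiple of $J^{1/14}$.
\end{proof}

\section{The phase boundary}
\label{sec-crit}

The following criterion is the main step of the paper.

\begin{proposition}
\label{prop-main}
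Let $d\geq2$, $0<\alpha\leq\frac14$ and $A\geq1$. There are constants $L\geq3$
and $c>0$, depending only on $d$, $\alpha$ and $A$, with the following property.
Suppose that $\beta<\beta_c$, and that the integers $a\geq1$ and $b\geq La$
satisfy
\begin{align}
\chi_n&\leq A\,(n/r)^{\alpha}\chi_r
&&\text{for }1\leq n\leq r\text{ and }r\in\{a,b\},\label{R1}\\
\chi_n&\leq A\,(n/a)^{d-\alpha}\chi_a &&\text{for }a\leq n\leq b,\label{R2}\\
\chi_n&\leq A\,(n/b)^{1/2}\chi_b &&\text{for }n\geq b.\label{R3}
\end{align}
If $\chi_a\tanh J\geq L$, then $m^*(\beta,J)\geq c\,(\chi_a/b^d)^{1/2}$.
\end{proposition}

We defer its proof to section \ref{sec-paths}, and first deduce the two theorems.

\subsection{Proof of theorem \ref{thm-planar}}

Part (a) and the upper bound in part (b) follow from corollary \ref{cor-mf} and
equation \eqref{eq-planar}.

For the lower bound take $\alpha=\frac14$ and $b=\lceil1/\Delta\rceil$. By
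equation \eqref{eq-planar}, conditions \eqref{R1}--\eqref{R3} hold for every
$a\leq b$, with an absolute constant $A$. Let $L$ be given by proposition
\ref{prop-main}, and put $a=\lfloor b/L\rfloor$. If $\Delta$ is small then
$a\geq1$ and $\chi_a\asymp\Delta^{-7/4}$. Thus there are $C_0$ and $\Delta_0$ such
that
\[
m^*\bigl(\beta_c-\Delta,\;C_0\Delta^{7/4}\bigr)\geq c\,\Delta^{1/8}
\qquad\text{for }0<\Delta\leq\Delta_0 .
\]
Now let $C_0\Delta^{7/4}\leq J\leq C_0\Delta_0^{7/4}$, and put
$\Delta'=(J/C_0)^{4/7}\geq\Delta$. By monotonicity,
$m^*(\beta,J)\geq m^*(\beta_c-\Delta',J)\geq cJ^{1/14}$. \qed

\subsection{Proof of theorem \ref{thm-all}}
\label{sec-all}

The lower bound is in corollary \ref{cor-mf}. For $d=2$ the upper bound follows
from theorem \ref{thm-planar} and equation \eqref{eq-planar}. Assume therefore
that $d\geq3$, $\eps\leq\frac12$ and $\beta\geq\beta_c/2$. Put $\alpha=\eps/2$,
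let $A\geq1$ be the constant in equation \eqref{eq-slide}, and let $L$ be given
by proposition \ref{prop-main}.

Let $b$ maximise $\chi_n n^{-\eps}$ over $n\geq1$. Then
\begin{equation}
\chi_n\leq(n/b)^{\eps}\chi_b\qquad\text{for all }n\geq1,
\label{eq-bmax}
\end{equation}
which gives \eqref{R3}, and \eqref{R1} for $r=b$. There is a $k$ with
$1\leq k\leq3\chi$ and $\sum_{|y|=k}\tau(y)\leq\frac12$. Summing equation
\eqref{eq-simon} over $|x|>k$ gives $\chi_k\geq\chi/2$. Therefore
\begin{equation}
\chi_b\;\geq\;\chi_b\,b^{-\eps}\;\geq\;\chi_k\,k^{-\eps}\;\geq\;c\,\chi^{1-\eps}.
\label{eq-chib}
\end{equation}
Since $\chi_b\leq(2b+1)^d$, we have $b\geq L$ if $\beta$ is close to $\beta_c$.

Let $a$ maximise $\chi_n n^{-\alpha}$ over $1\leq n\leq b/L$. This gives
\eqref{R1} for $r=a$. Condition \eqref{R2} follows from equation
\eqref{eq-slide}, because $2\leq d-\alpha$.

It remains to compare $\chi_a$ with $\chi_b$. By equation \eqref{eq-slide},
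$\chi_{\lfloor b/L\rfloor}\geq c_0\chi_b$, where $c_0>0$ depends only on $A$ and
$L$. The choice of $a$ and equation \eqref{eq-bmax} give
\[
\frac{\chi_a}{\chi_b}\;\geq\;c_0\Bigl(\frac ab\Bigr)^{\eps/2}
\;\geq\;c_0\Bigl(\frac{\chi_a}{\chi_b}\Bigr)^{1/2}.
\]
Hence $\chi_a\geq c_0^2\chi_b$. For $\beta$ close to $\beta_c$, proposition
\ref{prop-main} now gives $J_c\leq C/\chi_b$, and equation \eqref{eq-chib}
completes the proof. \qed

\section{Correlations between connections in a layer}
\label{sec-cov}

For the rest of the paper we assume the hypotheses of proposition
\ref{prop-main}, with $L$ large and still to be chosen. Constants $c$ and $C$
depend only on $d$, $\alpha$ and $A$. A function on $\Z^d$ is identified with the
operator of multiplication by it, and $\|\cdot\|$ is the operator norm on
$\ell^2(\Z^d)$.

Suppose that two paths enter a layer at separation $v$, make steps of length at
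most $r$, and leave at separation $v'$. Their correlation is described by the
kernel
\begin{equation}
\Gamma_r(v,v')=\frac1{\chi_r^2}\sum_{\substack{|z|\leq r\\|z+v'-v|\leq r}}
\Cov\bigl(\ind_{0\lra z},\,\ind_{v\lra z+v'}\bigr),
\label{eq-gamma}
\end{equation}
which is non-negative by the FKG inequality. Define the weight
\begin{equation}
w_r(v)=\begin{cases}
\chi_r^{-1/2}&\text{if }v=0,\\
(|v|/r)^{\alpha/4}&\text{if }1\leq|v|\leq r,\\
(r/|v|)^d\,\chi_{|v|}/\chi_r&\text{if }|v|>r.
\end{cases}
\label{eq-w}
\end{equation}
The next lemma shows that the correlation is bounded, and is felt mainly at
separations of order $r$.

\begin{lemma}
\label{lem-cov}
For $r\in\{a,b\}$ we have $\Gamma_r=w_rH_rw_r$, where $\|H_r\|\leq C$.
\end{lemma}

\begin{proof}
Write $w=w_r$. It is enough to show that
$\langle f,\Gamma_rg\rangle\leq C\|wf\|_2\|wg\|_2$ for all $f,g\geq0$. We split
the kernel into two parts.

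\smallskip\noindent
(a) \emph{Pairs with $\max\{|v|,|v'|\}>8r$.}
The kernel vanishes unless $|v-v'|\leq2r$, so we may assume that $|v|,|v'|>6r$.
The probability that both connections in equation \eqref{eq-gamma} occur is at
most $\langle\sigma_0\sigma_z\sigma_v\sigma_{z+v'}\rangle$. By equations
\eqref{eq-leb} and \eqref{eq-mms}, their covariance is at most
\[
\tau(v)\tau(v')+\tau(v-z)\tau(z+v')\;\leq\;C\,(\chi_r/r^d)^2\,w(v)\,w(v').
\]
This part of the kernel is therefore at most
$Cr^{-d}w(v)w(v')\ind_{|v-v'|\leq2r}$. Convolution with
$r^{-d}\ind_{|\cdot|\leq2r}$ has norm at most $C$, which gives the required bound.

\smallskip\noindent
(b) \emph{Pairs with $|v|,|v'|\leq8r$.}
Here we may assume that $f$ and $g$ vanish outside $\{|v|\leq8r\}$. Conditioning
on $\cC$ shows that
\[
P(0\lra z,\;v\lra u,\;0\not\lra v)\leq\tau(z)\,\tau(u-v).
\]
Hence the covariance in equation \eqref{eq-gamma} is at most
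$P(z,v,z+v'\in\cC)$. Write $f(\cC)=\sum_{v\in\cC}f(v)$, and define a seminorm $N$
by
\[
N(f)^2=\sum_{|z|\leq r}E\bigl[\ind_{z\in\cC}\,f(\cC)^2\bigr].
\]
By translation invariance,
$E[\ind_{z\in\cC}\,g(\cC-z)^2]=E[\ind_{-z\in\cC}\,g(\cC)^2]$. The Cauchy--Schwarz
inequality therefore gives
\begin{equation}
\chi_r^2\,\langle f,\Gamma_rg\rangle
\leq\sum_{|z|\leq r}E\bigl[\ind_{z\in\cC}\,f(\cC)\,g(\cC-z)\bigr]\leq N(f)N(g).
\label{eq-NN}
\end{equation}

For each power of two $n\leq8r$, let $f_n$ be the restriction of $f$ to the shell
$n\leq|v|<2n$. Since
$P(z,v,v'\in\cC)\leq\langle\sigma_0\sigma_z\sigma_v\sigma_{v'}\rangle$, equations
\eqref{eq-leb} and \eqref{eq-mms} give
\begin{align*}
N(f_n)^2
&\leq\sum_{|z|\leq r}\sum_{v,v'}f_n(v)f_n(v')
\bigl[\tau(z)\tau(v-v')+2\tau(v)\tau(z-v')\bigr]\\
&\leq\chi_r\,\chi_{4n}\|f_n\|_2^2+C\chi_n n^{-d}\chi_{9r}\|f_n\|_1^2
\;\leq\;C\chi_r\,\chi_n\|f_n\|_2^2 .
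\end{align*}
By \eqref{R1} and \eqref{eq-mms} we have $\chi_n\leq C(n/r)^\alpha\chi_r$ for
$n\leq8r$. Also $w\geq c\,(n/r)^{\alpha/4}$ on the support of $f_n$. Thus
\[
N(f_n)\leq C\chi_r\,(n/r)^{\alpha/4}\|wf\|_2 .
\]
The restriction of $f$ to the origin has seminorm
$\chi_r^{1/2}f(0)=\chi_r w(0)f(0)$. Summing the geometric series gives
$N(f)\leq C\chi_r\|wf\|_2$. The same holds for $g$, and equation \eqref{eq-NN}
completes the proof.
\end{proof}

\section{Paths with bridges}
\label{sec-paths}

In this section we prove proposition \ref{prop-main}. By monotonicity we may take
$s=1$. Put $q=L/\chi_a$, so that $q\leq\tanh J$.

\subsection{Reduction to independent layers}

The magnetisation $m^*$ is the probability that a given vertex lies in an infinite
cluster of the wired random-cluster model on $\Z^d\times\Z$. In that model an edge
with coupling $K$ is open, given all other edges, with probability $1-e^{-2K}$ if
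its endpoints are otherwise connected, and with probability $\tanh K$ if they are
not. Apply Holley's criterion in finite boxes and pass to the limit \cite{Gri}.
This shows that the model dominates the process in which the layers are
independent with law $P$, and the vertical edges are independently open with
probability $q$.

From now on we work with this process. It suffices to bound from below, uniformly
in $T$, the probability that $(0,1)$ is joined to layer $T+1$.

\subsection{Schedules and weights}

We first choose the long steps. For a small constant $\theta>0$ let
\[
\cZ=\{z\in\Z^d:\ |z|\leq b,\ |z_1|\geq\theta b,\ |z_2|\geq\theta b\},
\qquad \tau(\cZ)=\sum_{z\in\cZ}\tau(z).
\]
By \eqref{R1} there is a constant $\theta_1>0$ such that the sum of $\tau$ over
$|z|\leq\theta_1b$ is at most $\chi_b/4$. Outside this box
$\tau\leq C\chi_b/b^d$, by equation \eqref{eq-mms}. At most $C(\theta+1/b)b^d$
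points with $|z|\leq b$ lie outside $\cZ$. Hence we can fix $\theta$ so that, for
large $L$,
\begin{equation}
\tau(\cZ)\geq\chi_b/2\qquad\text{and}\qquad
\tau(z)\leq C\chi_b/b^d\ \text{ for }z\in\cZ .
\label{eq-Z}
\end{equation}

Let $R\geq2$ be an integer, to be chosen before $L$. For $j\geq0$, \emph{block}
$j$ consists of the layers $jR+1,\dots,(j+1)R$. A \emph{stretch} of level $k\geq1$
is a set of block indices of the form $\{i2^k,\dots,(i+1)2^k-1\}$. A
\emph{schedule} $\Sigma$ consists of the following independent random choices.
\begin{itemize}
\item In each block one layer is chosen uniformly and called \emph{long}. The
other layers are \emph{short}.
\item Each stretch $I$ of level $k$ receives a vector $U_I$, uniform in
$[-u_k,u_k]^2$, where $u_k=1/(2k^2)$.
\end{itemize}
The \emph{drift} of block $j$ is $\mu_j=\sum_{I\ni j}U_I$. It lies in $(-1,1)^2$,
since $\sum_k u_k<1$.

For a layer $t$ in block $j$, define
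\[
\lambda_t(z)=\begin{cases}
\ind_{|z|\leq a}/\chi_a&\text{if $t$ is short},\\[2pt]
\ind_{z\in\cZ}\,(1+\mu_{j,1}\sgn z_1)(1+\mu_{j,2}\sgn z_2)/\tau(\cZ)
&\text{if $t$ is long}.
\end{cases}
\]
By the reflection symmetry of $\tau$, the function $D_t=\lambda_t\tau$ is a
probability distribution. We call a sample from it a short or a long step.
Equation \eqref{eq-Z} gives
\begin{equation}
\|D_t\|_\infty\leq8/\chi_a\ \text{ for all }t,\qquad
\|D_t\|_\infty\leq Cb^{-d}\ \text{ for long }t.
\label{eq-D}
\end{equation}
The purpose of the drifts is the following lemma, which is proved in appendix
\ref{app}.

\begin{lemma}
\label{lem-spread}
Any $n\geq5$ consecutive blocks contain a stretch $I$ with the following property.
Fix all vectors other than $U_I$ arbitrarily. Sample $U_I$, and then sample the
long steps of the $n$ blocks independently. Then their sum takes any given value
with probability at most $Cn^{-3/2}b^{-d}$.
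\end{lemma}

For $1\leq n\leq4$ the same bound holds with all vectors fixed, by equation
\eqref{eq-D}.

We give the vertical edges between layers $t$ and $t+1$ the index $t+\frac12$, and
call the indices $1,\frac32,2,\dots$ \emph{slots}. Thus each slot is long, short
or \emph{vertical}. Define random matrices indexed by $\Z^d$ by
\begin{align*}
X_t(x,y)&=\lambda_t(y-x)\,\ind\{x\lra y\text{ in layer }t\},\\
X_{t+1/2}(x,y)&=q^{-1}\,\ind\{x=y\text{ and the edge }(x,t){\sim}(x,t{+}1)
\text{ is open}\}.
\end{align*}
For a fixed schedule they are independent. The mean of $X_t$ is the stochastic
matrix $D_t(y-x)$, and the mean of $X_{t+1/2}$ is the identity. Put
\[
Z=E_\Sigma\sum_y\bigl(X_1X_{3/2}\cdots X_TX_{T+1/2}\bigr)(0,y),
\]
where $E_\Sigma$ averages over the schedule only. Then $EZ=1$, and $Z>0$ implies
that $(0,1)$ is joined to layer $T+1$. We shall choose $R$ and $L$ so that
\begin{equation}
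EZ^2\leq1+C\,(qb^d)^{1/2}\qquad\text{for all }T.
\label{eq-goal}
\end{equation}
The probability that $Z>0$ is at least $1/EZ^2$, and $qb^d=Lb^d/\chi_a\geq1$.
Hence equation \eqref{eq-goal} implies proposition \ref{prop-main}.

\subsection{Expansion of the second moment}

Write each matrix in $Z$ as its mean plus a centred part, and expand the product.
This gives $Z=\sum_SZ_S$, where $S$ is the set of slots at which the centred part
is taken. We have $Z_\emptyset=1$. The $Z_S$ are orthogonal, since $Z_S$ depends
only on the slots in $S$ and is centred in each of them.

For $S'\subseteq S$, define $Z_{S,S'}$ by inserting under $E_\Sigma$ the indicator
that $S'$ is the set of long slots in $S$. By the Cauchy--Schwarz inequality,
\begin{equation}
EZ^2\leq1+\sum_{S\neq\emptyset}2^{|S|}\sum_{S'\subseteq S}EZ_{S,S'}^2 .
\label{eq-chaos}
\end{equation}

Let $S=\{t_1<\dots<t_k\}$. Put $t_0=\frac12$, and regard $t_0$ as a vertical slot.
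The square of $Z_{S,S'}$ is an average over two independent schedules $\Sigma$ and
$\Sigma'$, restricted to the event that both have $S'$ as their set of long slots
in $S$. Fix two such schedules, take the expectation over the configuration, and
record only the separation of the two paths. By translation invariance the result
is at most
\begin{equation}
64^k\sum_v\bigl(\kappa_1\Gamma^{(1)}\kappa_2\Gamma^{(2)}\cdots
\kappa_k\Gamma^{(k)}\bigr)(0,v).
\label{eq-chain}
\end{equation}
Here $\kappa_i$ is the convolution kernel of the change in separation when the two
paths make independent steps in the layers strictly between $t_{i-1}$ and $t_i$.
We identify it with the corresponding probability distribution. The kernel
$\Gamma^{(i)}$ is $\Gamma_b$ if $t_i$ is long and $\Gamma_a$ if $t_i$ is short; the
factor $64$ allows for $\lambda_t\leq8/\chi_b$ in a long layer. At a vertical slot
the covariance is $q^{-1}-1$ at separation zero and vanishes otherwise. There we
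take $\Gamma^{(i)}=e^2$, where
\[
e(v)=q^{-1/2}\,\ind_{v=0}.
\]

Let $n(t,t')$ be the number of long layers of $\Sigma$ strictly between $t$ and
$t'$, and put $n_i=n(t_{i-1},t_i)$. If $n_i\geq5$, apply lemma \ref{lem-spread} to
the blocks of these $n_i$ layers to obtain a stretch $I_i$. The vectors $U_{I_i}$
are independent, and $U_{I_i}$ enters expression \eqref{eq-chain} only through
$\kappa_i$. We may therefore average over these vectors one factor at a time,
keeping the rest of both schedules fixed. We continue to write $\kappa_i$ for the
averaged kernel. With $\eta_n=(n+1)^{-3/2}$, it satisfies
\begin{equation}
\|\kappa_i\|_\infty\leq C\eta_{n_i}b^{-d}\qquad\text{if }n_i\geq1.
\label{eq-kappa}
\end{equation}

Let $w^{(i)}$ be $w_b$, $w_a$ or $e$ according as $t_i$ is long, short or
vertical. In particular $w^{(0)}=e$. By lemma \ref{lem-cov}, the averaged
expression \eqref{eq-chain} is at most
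\begin{equation}
q^{1/2}\,\|w^{(k)}\|_2\;\prod_{i=1}^kC\,\bigl\|w^{(i-1)}\kappa_i\,w^{(i)}\bigr\| .
\label{eq-product}
\end{equation}

\subsection{Bounds on the factors}

We write $\delta$ for any bound which depends only on $d$, $\alpha$, $A$, $R$ and
$L$, and which tends to zero as $L\to\infty$ with $R$ fixed. The constants $C$
depend on neither $R$ nor $L$.

\begin{lemma}
\label{lem-links}
We have $\|w^{(i)}\|_2\leq Cb^{d/2}$, and
\[
\bigl\|w^{(i-1)}\kappa_i\,w^{(i)}\bigr\|\leq
\begin{cases}
C\eta_{n_i}&\text{if $t_{i-1}$ and $t_i$ are both long},\\
C&\text{if both are short and $n_i=0$},\\
\delta\,\eta_{n_i}&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Conditions \eqref{R1}--\eqref{R3} and equation \eqref{eq-w} give
\begin{align}
w_b(v)&\leq C\Bigl(\frac{|v|+1}{b}\Bigr)^{\alpha/4},&
w_a(v)&\leq C\Bigl(\frac{a}{|v|+a}\Bigr)^{\alpha}&&\text{if }|v|\leq b,
\label{eq-win}\\
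w_b(v)&\leq C\Bigl(\frac b{|v|}\Bigr)^{d-1/2},&
w_a(v)&\leq C\Bigl(\frac ab\Bigr)^{\alpha}w_b(v)&&\text{if }|v|>b.
\label{eq-wout}
\end{align}
In particular $w_a,w_b\leq C$. Since $2d-1>d>2\alpha$,
\begin{equation}
\|w_b\|_2^2\leq Cb^d,\qquad \|w_a\|_2^2\leq CL^{-2\alpha}b^d,\qquad
\|e\|_2^2=\chi_a/L\leq Cb^d/L .
\label{eq-l2}
\end{equation}
This proves the first assertion.

Write $w$, $\kappa$ and $w'$ for the three factors. The Hilbert--Schmidt bound is
\begin{equation}
\|w\kappa w'\|\leq\|w\|_2\,\|\kappa\|_\infty\,\|w'\|_2 .
\label{eq-HS}
\end{equation}
With equations \eqref{eq-kappa} and \eqref{eq-l2}, it settles every case with
$n_i\geq1$. Assume now that $n_i=0$. If both slots are long, or both are short,
then the bound $C$ follows from $\|\kappa\|\leq1$. Two cases remain.

\smallskip\noindent
(a) \emph{One slot is long and the other is short.}
If $\Sigma'$ has a long layer between them, then $\|\kappa\|_\infty\leq Cb^{-d}$,
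and equations \eqref{eq-l2} and \eqref{eq-HS} give the bound $\delta$. Otherwise
each path makes at most $2R$ steps, all short, so $\kappa$ is supported on
$|z|\leq4Ra$. Hence
\[
\|w\kappa w'\|\leq\sup\{w_a(v)\,w_b(v'):\ |v-v'|\leq4Ra\}.
\]
If $|v|\geq\sqrt{ab}$, then $w_a(v)\leq CL^{-\alpha/2}$ by equations
\eqref{eq-win} and \eqref{eq-wout}. If $|v|<\sqrt{ab}$, then
$|v'|+1\leq6R\sqrt{ab}$, and so $w_b(v')\leq C(RL^{-1/2})^{\alpha/4}$. In both
cases the product is at most $\delta$.

\smallskip\noindent
(b) \emph{At least one slot is vertical.}
If no layer lies strictly between the slots, then $\kappa$ is the identity and the
other slot is a layer, with weight $w_r$ say. The norm is then
\[
q^{-1/2}w_r(0)=(q\chi_r)^{-1/2}\leq L^{-1/2}.
\]
Otherwise $\|\kappa\|_2^2\leq\|\kappa\|_\infty\leq8/\chi_a$, by equation
\eqref{eq-D}. If exactly one slot is vertical, the norm is at most
$Cq^{-1/2}\|\kappa\|_2\leq CL^{-1/2}$. If both are, it is
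$q^{-1}\kappa(0)\leq8/L$.
\end{proof}

\subsection{Completion of the proof}

Fix the long layers of $\Sigma$. They determine $S'$ from $S$. The members of $S'$
lie in different blocks, so they are all long for $\Sigma'$ with probability
$R^{-|S'|}$. The bounds in lemma \ref{lem-links} do not depend on $\Sigma'$ or on
the remaining drifts. Hence equations \eqref{eq-chaos} and \eqref{eq-product} give
\begin{equation}
EZ^2\leq1+C(qb^d)^{1/2}\,E_\Sigma\sum_{k\geq1}\;\sum_{t_0<t_1<\dots<t_k}\;
\prod_{i=1}^kK(t_{i-1},t_i),
\label{eq-K}
\end{equation}
where, for a constant $C_1\geq1$ independent of $R$ and $L$,
\[
K(t,t')=\begin{cases}
C_1\,\eta_{n(t,t')}/R&\text{if $t$ and $t'$ are both long},\\
C_1&\text{if both are short and $n(t,t')=0$},\\
\delta\,\eta_{n(t,t')}&\text{otherwise}.
\end{cases}
\]

Choose $R=\lceil12C_1\rceil$ and put $B=1+4C_1$. If $t$ is short, let $g(t)$ be the
distance from $t$ to the next long layer, and put $V(t)=B^{g(t)}$. At all other
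slots put $V(t)=1$. Then $1\leq V\leq B^{2R}$.

\smallskip\noindent
\emph{Claim:} If $L$ is large, then $\sum_{t'>t}K(t,t')V(t')\leq\frac12V(t)$ for
every slot $t$.

\smallskip\noindent
\emph{Proof of claim:}
Given $t$ and $n$, exactly one long slot $t'>t$ has $n(t,t')=n$, and at most $5R$
slots in all do so. Note also that $\sum_n\eta_n<3$. If $t$ is long, the terms of
the first kind contribute at most $3C_1/R\leq\frac14V(t)$. If $t$ is short, the
terms of the second kind contribute at most
\[
C_1\sum_{1\leq j<g(t)}B^j\leq\frac{C_1}{B-1}\,B^{g(t)}=\tfrac14V(t).
\]
For every $t$, the terms of the third kind contribute at most $15R\,B^{2R}\delta$.
We choose $L$ so large that this is at most $\frac14$. This proves the claim.

\smallskip
By the claim, the $k$-th term of the series in equation \eqref{eq-K} is at most
$2^{-k}V(t_0)=2^{-k}$. This proves equation \eqref{eq-goal}, and with it
proposition \ref{prop-main}. \qed

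\section{Conclusions}
\label{sec-conc}

We have located the critical curve of the Ising model with weakly coupled layers.
In every dimension $J_c=\chi^{-1+o(1)}$, so the crossover exponent and the
susceptibility exponent coincide whenever either exists (theorem \ref{thm-all}).
For planar layers the critical temperature moves by an amount of order $J^{4/7}$,
and the magnetisation in the crossover region is of order $J^{1/14}$ (theorem
\ref{thm-planar}).

For $d\geq3$ we have not proved that $J_c\chi$ is bounded. Section \ref{sec-all}
shows that $J_c\leq C/\chi_b$, so the only loss is in equation \eqref{eq-chib}. It
arises because we cannot exclude that $\chi_n$ grows very slowly over many scales
below the correlation length. We expect that $J_c\chi$ converges as
$\beta\uparrow\beta_c$, but we cannot prove this even for $d=2$.

The proof uses infinitely many layers, and says nothing about a bilayer. It also
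does not extend to spins with a continuous symmetry, for which the reduction to
independent layers is not available.

\appendix

\section{Spreading of the long steps}
\label{app}

In this appendix we prove lemma \ref{lem-spread}.

Choose $k\geq1$ with $2^{k+1}\leq n-1<2^{k+2}$. The last $n-1$ of the blocks
contain a stretch $I$ of level $k$. Let $W$ be the sum of the long steps of the
blocks in $I$. The other steps are independent of $W$ and of each other. The step
of the first block has length at most $b$, and by equation \eqref{eq-D} it takes
each value with probability at most $Cb^{-d}$. It is therefore enough to show that
\begin{equation}
\Pr\bigl(|W_1-y_1|\leq b,\ |W_2-y_2|\leq b\bigr)\leq C\,2^{-3k/2}
\qquad\text{for all }y_1,y_2 .
\label{eq-window}
\end{equation}

The law of the absolute values of the coordinates of a long step does not depend
on the drift. Condition on these absolute values for all steps in $I$. Given
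$U_I$, the signs of the first two coordinates of the steps are independent, with
means $\mu_{j,1}$ and $\mu_{j,2}$. The two coordinates of $U_I$ are independent,
so $W_1$ and $W_2$ are now independent. We treat $W_1$; the argument for $W_2$ is
the same.

Let $U$ be the first coordinate of $U_I$, and write $\mu_{j,1}=U+\mu_j'$ for
$j\in I$. The numbers $\mu'_j$ are fixed, and $|\mu_j'|+u_k<1$. Let $Y_j$,
$j\in I$, be independent of each other and of $U$, with $Y_j$ uniform on
$[-1-\mu_j',\,1-\mu_j']$. Then $W_1$ has the same law as
\[
F(U)=\sum_{j\in I}\ell_j\,\sgn(U-Y_j),
\]
where the $\ell_j\geq\theta b$ are the given absolute values. The function $F$ is
non-decreasing, and it rises by at least $2\theta b$ across each $Y_j$. Hence
$\{u:|F(u)-y_1|\leq b\}$ is an interval with at most $1/\theta$ of the points
$Y_j$ in its interior.

Divide $[-u_k,u_k]$ into $M=\lceil2^{3k/4}\rceil$ equal cells. Each $Y_j$ has
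density $\frac12$ throughout $[-u_k,u_k]$. The number of points $Y_j$ in a given
cell is therefore binomial, with mean $2^ku_k/M\geq c\,2^{k/4}/k^2$. By Chernoff's
bound and a union bound, with probability at least $1-C/M$ every cell contains
more than $1/\theta$ points. On this event the interval above contains no whole
cell, so $U$ falls in it with probability at most $2/M$. Thus
\[
\Pr\bigl(|W_1-y_1|\leq b\bigr)\leq C/M\leq C\,2^{-3k/4}.
\]
Multiplying by the same bound for $W_2$ gives equation \eqref{eq-window}. \qed

\end{document}
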